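\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{The optimal thermodynamic bound on interacting dark fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We determine which expansion histories can be produced by
thermodynamically stable fluids. The dark sector may have any number of
components, which exchange heat and particles at arbitrary rates. We show
that, if it stays stable under dilution and its sound speed does not exceed
$v$, then $p(t)-p(t')\le v^2[\rho(t)+p(t)]/(1+v^2)$ for any two instants.
Conversely, every smooth history that obeys the strict inequality on a closed
finite interval is realized by an explicit stable mixture in which heat flows
only from hot to cold. The bound is therefore optimal, and the local
conditions on $dw/da$ or on the jerk proposed in earlier work do not follow
from the stability of such a sector. A constant $-1<w\le-1/3$ can be sustained
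while the scale factor grows by at most $\sqrt2$. The central values of three
recent $w_0w_a$ fits would require superluminal sound, whatever the exchange
of heat and particles, although present errors do not make this an exclusion.
\end{abstract}

\maketitle

\section{Introduction}

The cause of the cosmic acceleration \cite{acc} is still unknown. A
cosmological constant accounts for most observations, but its value is
unexplained, and recent data show some preference for a dark energy (DE) whose
equation of state (EoS) parameter $w$ has risen from below $-1$ to above it
\cite{desi,des}. This behavior is out of reach of a noninteracting component
that obeys the null energy condition \cite{sen,lewis}. Gravity, however,
responds only to the total energy-momentum tensor \cite{kunz}, so an exchange
of energy between dark components can imitate it. Since the exchange is usually
a free function, it is natural to ask whether interacting fluids can imitate
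anything at all. Thermodynamics is well suited to this question, because its
restrictions do not depend on the microscopic model.

Barboza, Nunes, Abreu and Ananias Neto \cite{bnaa} argued that positive heat
capacities and compressibilities require
\begin{equation}
\label{old}
w-\frac13\frac{d\ln|w|}{d\ln a}\ge0
\end{equation}
for each noninteracting fluid. They concluded that DE fluids are unphysical and
cannot accelerate the Universe forever. Duarte {\it et al.} \cite{duarte} then
proved that no smooth $w(a)\ge-1$ that is negative today obeys (\ref{old}) for
all $a$. The method has been extended to interacting fluids \cite{maity} and,
building on Ref.~\cite{luongo}, has recently given the condition $2j-6q+1>0$
on the jerk and deceleration parameters \cite{gonzalez}. A second line of work
starts from the sound speed. Linder and Scherrer \cite{ls} showed that a stable
and causal barotropic fluid is the sum of a constant and a component with
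$0\le w\le1$. Beltr\'an Jim\'enez {\it et al.} \cite{beltran} showed that a
stable perfect fluid coupled to a superfluid cannot produce an effective
crossing from $w<-1$ to $w>-1$. In these last two works the background
evolution is reversible.

Here we allow any number of components and arbitrary irreversible exchanges of
heat and particles. For fluids that remain stable and causal when diluted, we
find that the whole content of stability, causality and the second law is one
inequality between two instants,
\begin{equation}
\label{intro}
p(t)-p(t')\le\tfrac12\,[\rho(t)+p(t)].
\end{equation}
Its necessity rests on an extension of the decomposition of Ref.~\cite{ls}: the
constant turns out to be the same for all entropies and compositions, so no
interaction can change it. Its sufficiency is proved by construction. We also
show that (\ref{old}) is not a consequence of stability, and we work out what
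replaces the conclusions drawn from it.

\section{Thermodynamics of interacting cosmic fluids}

We work in a homogeneous and isotropic Universe with $H=\dot a/a>0$, and set
$c=k_B=1$ and $a_0=1$. By a {\it sector} we mean a set of fluids that exchanges
no energy with the rest. It may be the DE alone, the whole dark sector, or
everything. Its state in a volume $V\propto a^3$ is fixed by the entropies and
particle numbers $X_1,\dots,X_m$ of its components. The energy is extensive,
\begin{equation}
U=V\rho(x),\qquad x_A=X_A/V,
\end{equation}
and $\rho$ need not be a sum over components. The first law,
$dU=\sum_A\mu_A\,dX_A-p\,dV$, gives
\begin{equation}
\label{euler}
\mu_A=\frac{\partial\rho}{\partial x_A},\qquad h\equiv\rho+p=\mu\cdot x .
\end{equation}
The $\mu_A$ are the temperatures and chemical potentials. The components need
not be in equilibrium with each other, and they evolve according to
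\begin{equation}
\label{sources}
\dot x_A+3Hx_A=\Psi_A ,
\end{equation}
where the $\Psi_A$ describe heat exchange, decays and reactions. Energy
conservation requires $\mu\cdot\Psi=0$, that is,
\begin{equation}
\label{fluid}
\dot\rho+3H(\rho+p)=0 .
\end{equation}

\subsection{Heat capacities and compressibilities}

Take first one fluid with a fixed particle number $N$ and energy $U(S,V)$.
Denoting partial derivatives by subscripts and writing
$\mathcal H=U_{SS}U_{VV}-U_{SV}^2$, one has \cite{callen}
\begin{align}
C_V&=\frac{T}{U_{SS}},& C_p&=\frac{TU_{VV}}{\mathcal H},\nonumber\\
\kappa_S&=\frac{1}{VU_{VV}},& \kappa_T&=\frac{U_{SS}}{V\mathcal H}.
\end{align}
For $T>0$, all four are positive exactly when the Hessian of $U$ is positive
definite. An isentropic expansion measures $U_{VV}$, but not $U_{SS}$ or
$U_{SV}$. Hence $w(a)$ does not determine the heat capacities.

We will use repeatedly the ideal gas of index $0<\omega\le1$. In terms of the
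entropy and number densities $s,n>0$, its energy density is
\begin{equation}
\label{gas}
e=B\,n^{1+\omega}\exp(\omega s/n),\qquad B>0 .
\end{equation}
Its temperature is $T=\omega e/n$, its pressure is $nT=\omega e$, and its
squared sound speed is $\omega$. It is strictly convex, since
\begin{equation}
\delta^2e=\frac{e}{n^2}\Big\{\omega^2\Big[\delta s+\Big(1-\frac sn\Big)
\delta n\Big]^2+\omega\,\delta n^2\Big\}.
\end{equation}
Consider now the fluid $\rho=\rho_\Lambda+e$, with a constant $\rho_\Lambda>0$.
It has $p=nT-\rho_\Lambda$ and
\begin{equation}
C_V=\frac{C_p}{1+\omega}=\frac N\omega,\qquad
\kappa_T=(1+\omega)\kappa_S=\frac1{nT},
\end{equation}
all of them positive. In an isentropic expansion
\begin{equation}
\label{example}
w=-1+\frac{1+\omega}{1+(a/a_t)^{3(1+\omega)}}
\end{equation}
with a constant $a_t$, so the left side of (\ref{old}) tends to $-1$ at late
times. Thus stability does not imply (\ref{old}). The derivation of that
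inequality uses $d\ln T=-3w\,d\ln a$, which presupposes
$(\partial p/\partial\rho)_V=w$, and it evaluates derivatives at fixed pressure
along the expansion.

One may object that this example is only ordinary matter plus vacuum energy. We
will see in Sec.~\ref{sec:dilute} that such a splitting is unavoidable.

\subsection{Stability conditions}

Returning to the general sector, consider a compression too fast for the
sources $\Psi_A$ to act. It multiplies all densities by a common factor,
$\delta x=x\,\delta\lambda$. By (\ref{euler}), $\delta\rho=h\,\delta\lambda$
and $\delta p=K\,\delta\lambda$, where
\begin{equation}
K=\sum_{A,B}x_Ax_B\frac{\partial^2\rho}{\partial x_A\partial x_B}
\end{equation}
is the inverse of the adiabatic compressibility at frozen composition. The
squared speed of high-frequency sound is $K/h$. We call the sector
{\it admissible} if it satisfies three conditions.

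\begin{itemize}
\item[(S)] {\it Stability.} The states form an open convex set $\mathcal D$, on
which $\rho$ is of class $C^2$ and convex.
\item[(C)] {\it Causality.} $K\le v^2h$ on $\mathcal D$, for a constant
$0<v\le1$.
\item[(D)] {\it Dilution.} If $x\in\mathcal D$, then $\lambda x\in\mathcal D$
for $0<\lambda\le1$.
\end{itemize}

Condition (S) is the many-component form of the positivity of heat capacities
and compressibilities. It says that a uniform sample cannot lower its energy by
separating into unequal parts. Causality alone corresponds to $v=1$. Condition
(D) says that any sample can be expanded freely, and it will be relaxed in
Sec.~\ref{sec:relax}. Note that (S) and (C) give $0\le K\le v^2h$, so $h\ge0$.

\subsection{The dilute limit}
\label{sec:dilute}

Fix a state $x$ and let $f(\lambda)=\rho(\lambda x)$. Then
\begin{equation}
f'=\frac{h(\lambda x)}{\lambda},\quad f''=\frac{K(\lambda x)}{\lambda^2},
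\quad p(\lambda x)=\lambda f'-f .
\end{equation}
Hence $f$ is nondecreasing and convex, and
\begin{equation}
\label{ray}
0\le\frac{d\,p(\lambda x)}{d\lambda}\le v^2\,\frac{d\,\rho(\lambda x)}{d\lambda}.
\end{equation}

A convex function lies above its tangent planes. For any other state $x'$,
Eq.~(\ref{euler}) turns this statement into
\begin{equation}
\label{tangent}
\rho(\lambda x)\ge\lambda\,\mu(x')\cdot x-p(x').
\end{equation}
Thus $f$ is bounded below. Being monotonic, it has a finite limit $L(x)$ as
$\lambda\to0$, and
\begin{equation}
\label{Lp}
L(x)\ge-p(x')\qquad\text{for all }x,x'\in\mathcal D .
\end{equation}
Since $0\le f'(\lambda)\le f'(1)$, we have $\lambda f'\to0$, and therefore
$p(\lambda x)\to-L(x)$. Replacing $x'$ by $\lambda x'$ in (\ref{Lp}) and
letting $\lambda\to0$ gives $L(x)\ge L(x')$. The two states can be
interchanged, so $L$ is a constant, which we call $\rho_\Lambda$. Integrating
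(\ref{ray}) from $0$ to $1$, we obtain
\begin{equation}
\label{band}
0\le p+\rho_\Lambda\le v^2(\rho-\rho_\Lambda).
\end{equation}

Along a single ray $\lambda x$, this is the decomposition of Ref.~\cite{ls}.
The left inequality is a form of the classical statement that states of
negative pressure are at best metastable \cite{landau}. What we need is that
{\it one} constant serves for all of $\mathcal D$. The sources in
(\ref{sources}) carry the system from ray to ray, but they cannot take it out
of the region (\ref{band}).

\section{Constraints on dark fluids}

\subsection{The two-time bound}

Applying the two sides of (\ref{band}) at two arbitrary instants, we have
\begin{equation}
\label{sandwich}
-p(t')\le\rho_\Lambda\le\frac{v^2\rho(t)-p(t)}{1+v^2}.
\end{equation}
The unknown constant can now be dropped, which leaves
\begin{equation}
\label{bound}
p(t)-p(t')\le\frac{v^2}{1+v^2}\,[\rho(t)+p(t)]\qquad\forall\,t,t' .
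\end{equation}

We now show that nothing else is required. By a {\it history} we mean a smooth
solution $\rho(a)$, $p(a)$ of (\ref{fluid}) on a closed finite interval,
covered during $t_1\le t\le t_2$. Define
\begin{equation}
\label{rhopm}
\rho_-=\max_t(-p),\qquad\rho_+=\min_t\frac{v^2\rho-p}{1+v^2}.
\end{equation}
Suppose that (\ref{bound}) holds strictly. Then $\rho_-<\rho_+$, and we choose
$\rho_\Lambda$ strictly between them. The functions
$\bar\rho=\rho-\rho_\Lambda$ and $\bar p=p+\rho_\Lambda$ obey
$0<\bar p<v^2\bar\rho$. Take $0<\omega_1<\min(\bar p/\bar\rho)$ and
$\omega_2=v^2$, and set
\begin{equation}
e_1=\frac{\omega_2\bar\rho-\bar p}{\omega_2-\omega_1},\qquad
e_2=\frac{\bar p-\omega_1\bar\rho}{\omega_2-\omega_1}.
\end{equation}
Both are positive, with $e_1+e_2=\bar\rho$ and
$\omega_1e_1+\omega_2e_2=\bar p$. By (\ref{fluid}),
\begin{equation}
\label{Q}
\dot e_1+3H(1+\omega_1)e_1=Q=-\dot e_2-3H(1+\omega_2)e_2
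\end{equation}
for some function $Q(t)$.

Two gases thus reproduce the history. The difficulty is the second law, which
ties the sign of $Q$ to the order of the temperatures \cite{pavon}, whereas $Q$
may change sign many times. We overcome it by splitting each gas into copies at
different temperatures.

Choose a rate $r>\max(|Q|/e_1)$ and let $\tau=1+r(t-t_1)$. For an integer $M$,
to be fixed below, introduce the positive weights
\begin{equation}
\chi_k=\frac{\tau^k}{k!}\,{\rm e}^{-\tau}\ \ (0\le k<M),\quad
\chi_M=\sum_{k\ge M}\frac{\tau^k}{k!}\,{\rm e}^{-\tau}.
\end{equation}
They add up to one. With $\chi_{-1}=0$, they satisfy
$\dot\chi_k=r(\chi_{k-1}-\chi_k)$ for $k<M$, and $\dot\chi_M=r\chi_{M-1}$. Let
the gas $(k,i)$ be of the type (\ref{gas}), with index $\omega_i$ and energy
density $\chi_ke_i$. We arrange the gases in a chain,
\[
(0,1)\to(0,2)\to(1,1)\to(1,2)\to\cdots\to(M,2).
\]
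Let $J_k$ be the heat per unit volume and time that passes from $(k,1)$ to
$(k,2)$, and $I_k$ the heat that passes from $(k,2)$ to $(k+1,1)$. We put
$I_{-1}=I_M=0$ and, for $0\le k<M$,
\begin{align}
I_k&=r\chi_k\bar\rho,\nonumber\\
J_k&=r\chi_{k-1}e_2+\chi_k(re_1-Q),\label{currents}\\
J_M&=r\chi_{M-1}e_2-\chi_MQ .\nonumber
\end{align}
Substitution shows that, for all $0\le k\le M$,
\begin{align}
I_{k-1}-J_k&=\dot\chi_ke_1+\chi_kQ,\nonumber\\
J_k-I_k&=\dot\chi_ke_2-\chi_kQ .
\end{align}
In view of (\ref{Q}), these are exactly the energy balances of the gases
$(k,1)$ and $(k,2)$.

The currents with $k<M$ are positive by the choice of $r$. For $M>\tau(t_2)$,
\begin{equation}
\frac{\chi_M}{\chi_{M-1}}\le\sum_{l\ge1}\Big(\frac\tau M\Big)^l
=\frac{\tau}{M-\tau},
\end{equation}
which tends to zero uniformly as $M\to\infty$. We fix $M$ so large that $J_M$
is positive as well.

Give each gas a conserved particle number $N_{ki}$. Its temperature is then
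\begin{equation}
T_{ki}=\omega_i\chi_ke_iV/N_{ki}.
\end{equation}
The numerators are continuous and positive on $[t_1,t_2]$. Choosing each
$N_{ki}$ in turn large enough, we make the temperatures decrease strictly along
the chain at all times. Equation (\ref{gas}) fixes the entropies, which are
positive if the constants $B$ are small enough. Every link carries a positive
current $\mathcal J$ from a hotter gas to a colder one, and the first law gives
\begin{equation}
\dot S=V\sum_{\rm links}\mathcal J\Big(\frac1{T_{\rm cold}}
-\frac1{T_{\rm hot}}\Big)>0 .
\end{equation}
Each current is the temperature difference times a positive conductance. Since
$\rho$ decreases strictly, the conductances can be written as functions of
$\rho$, with no explicit time dependence. Finally, $\rho_\Lambda$ plus the sum
of the gas energies is strictly convex on a convex cone, and
$K=\sum\omega_ih_{ki}\le v^2h$. The mixture is admissible, and we have proved
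our main result.

\medskip
\noindent{\bf Theorem.} {\it Every history of an admissible sector obeys
(\ref{bound}), whatever the sources $\Psi_A$. Conversely, every history that
obeys (\ref{bound}) strictly is produced by an admissible sector, made of a
constant and finitely many ideal gases. These have positive temperatures,
entropies, heat capacities and compressibilities, and heat flows between them
only from hot to cold.}
\medskip

Adding an arbitrarily small amount of dust to a history that obeys
(\ref{bound}) makes the inequality strict. Hence (\ref{bound}) describes
exactly the closure of the set of realizable histories, and it cannot be
improved. For $v=1$ it is the inequality (\ref{intro}).

Any history with $\rho+p>0$ obeys (\ref{bound}) strictly on a short enough
interval. It follows that no local restriction on $dw/da$ or on the jerk holds
for all stable interacting sectors. This applies in particular to (\ref{old})
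and to the criterion of Ref.~\cite{gonzalez}. The reversible case is different.
For $\Psi=0$ we have $x\propto a^{-3}$, and (\ref{ray}) gives the known
barotropic condition $dp/da\le0$ \cite{scherrer,ls}. Heat exchange allows the
pressure to rise, and so permits the effective crossing that is forbidden in
the reversible media of Ref.~\cite{beltran}. The theorem says by how much the
pressure can rise.

\subsection{Finite dilution and bulk viscosity}
\label{sec:relax}

An EoS may be trusted only over a limited range of densities. Let us drop (D),
and assume only that the state $x$ at time $t$ can be expanded by a factor
$R\ge1$ in volume, so that $x/R\in\mathcal D$. In exchange, assume that the
$x_A$ and the $\mu_A$, which include the rest masses, are nonnegative. Put
$\gamma=1+v^2$. Along the ray, $\lambda\,dh/d\lambda=h+K\le\gamma h$, so
$h(\lambda x)\ge\lambda^\gamma h(x)$ for $1/R\le\lambda\le1$. Integrating
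$f'=h/\lambda$ and using (\ref{tangent}), we find
\begin{equation}
-p(x')\le\rho(x/R)\le\rho(x)-\frac{1-R^{-\gamma}}{\gamma}\,h(x),
\end{equation}
that is,
\begin{equation}
\label{finite}
p(t)-p(t')\le\frac{v^2+R^{-\gamma}}{1+v^2}\,[\rho(t)+p(t)].
\end{equation}
For $v=1$ and $R=4$ the coefficient is $17/32$ instead of $1/2$. The bound
therefore owes little to the limit of infinite dilution. We do not claim that
(\ref{finite}) is optimal.

Let us now restore (D) and add a bulk viscous pressure $\Pi\le0$. The expansion
is governed by $p_{\rm eff}=p+\Pi$, and we compute $\rho_\pm$ in (\ref{rhopm})
with $p_{\rm eff}$. Since $p\ge p_{\rm eff}$, Eq.~(\ref{sandwich}) still gives
$\rho_\Lambda\le\rho_+$, and so $p\ge-\rho_+$. For any transport law, then,
\begin{equation}
\label{visc}
|\Pi(t)|\ge\max\{0,\,-p_{\rm eff}(t)-\rho_+\}.
\end{equation}
This is also optimal when $\rho+p_{\rm eff}>0$. Take $\rho_\Lambda$ slightly
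below $\rho_+$, and a smooth $p$ slightly above
$\max\{p_{\rm eff},-\rho_\Lambda\}$. Since $\rho>\rho_+$, the inequalities
(\ref{band}) then hold strictly. The right side of (\ref{Q}) acquires the
viscous heat $-3H\Pi>0$, which we give to the gases $(k,2)$ in the proportions
$\chi_k$. The currents (\ref{currents}) are unchanged. Thus, for a history that
violates (\ref{bound}), $\rho_--\rho_+$ is the infimum of the peak viscous
pressure needed to produce it.

From here on we take $\Pi=0$ and $v=1$, the weakest form of (C).

\subsection{The EoS parameter}

Let the sector be the DE alone, with any internal structure. A constant $w<-1$
violates (\ref{bound}) at $t=t'$. For a constant $-1<w<0$ between $a_1$ and
$a_2$, we have $\rho_-=|w|\rho(a_1)$ and $\rho_+=(1+|w|)\rho(a_2)/2$. The bound
becomes
\begin{equation}
\label{constw}
\frac{a_2}{a_1}\le\Big(\frac{1+|w|}{2|w|}\Big)^{1/[3(1+w)]},
\end{equation}
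and every smaller ratio is realized. The function $\ln[(1+|w|)/2|w|]$ is convex
in $|w|$ and vanishes at $|w|=1$, so the right side of (\ref{constw}) decreases
with $|w|$. It equals $\sqrt2$ at $w=-1/3$ and about $1.20$ at $w=-0.9$. The
exclusion of constant negative $w\neq-1$ claimed in Ref.~\cite{bnaa} therefore
holds beyond the range (\ref{constw}), even for irreversible mixtures, and
fails within it.

For a general $w(a)$, Eqs.~(\ref{fluid}) and (\ref{band}) give
\begin{equation}
\label{mono}
\frac{d}{da}\big(a^3\bar\rho\big)\le0\le\frac{d}{da}\big(a^6\bar\rho\big),
\qquad\bar\rho=\rho-\rho_\Lambda\ge0 .
\end{equation}
So $\bar\rho$ vanishes either always or never. In the second case it diverges
as $a\to0$ and tends to zero as $a\to\infty$. If the pressure is negative at
some time, then $\rho_\Lambda>0$, and (\ref{band}) implies
\begin{equation}
\label{limits}
-1<w<1,\quad\liminf_{a\to0}w\ge0,\quad\lim_{a\to\infty}w=-1 .
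\end{equation}
Table~\ref{tab:param} applies these conditions to the six parametrizations
rejected in Ref.~\cite{bnaa}. Five remain excluded. The other contains the
stable fluid (\ref{example}).

\begin{table*}[t]
\begin{tabular}{lcl}
\hline\hline
$w(a)$ & \quad Admissible for all $a>0$?\quad & Reason\\
\hline
$w_0/(1-b\ln a)^2$ & No & $w$ does not tend to $-1$\\
$w_f+\Delta w/[1+(a/a_t)^{l}]$ & For some parameters &
Eq.~(\ref{example}) if $w_f=-1$, $l=3\Delta w$, $1<\Delta w\le2$\\
$w_fw_i(a^l+a_t^l)/(w_ia^l+w_fa_t^l)$ & No & a pole, or $w(0)<0$\\
$w_0+w_0'(a-a^2)$ & No & $w(0)=w_0<0$\\
$w_0+w_0'(a-1)/(1-2a+2a^2)$ & No & $w(\infty)=w(1)$\\
$w_0+w_0'(a^\beta-1)/\beta$ & No & $w$ is unbounded or constant\\
\hline\hline
\end{tabular}
\caption{The parametrizations listed in Table I of Ref.~\cite{bnaa}, tested
against (\ref{limits}) for a separately conserved DE with $w(1)<0$. The case
$w\equiv-1$ is left aside.\label{tab:param}}
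\end{table*}

\subsection{Expansion rates and distances}

Adding baryons, photons or neutrinos, which have $0\le p\le\rho/3$, preserves
(\ref{band}). We may therefore apply it to the total content of a flat
Universe, for which $8\pi G\rho=3H^2$ and $8\pi Gp=(2q-1)H^2$. With
$\Lambda=8\pi G\rho_\Lambda$, Eq.~(\ref{sandwich}) reads
\begin{equation}
\label{kin}
[1-2q(z')]H^2(z')\le\Lambda\le[2-q(z)]H^2(z)
\end{equation}
for any two redshifts. No division into dark matter and DE is involved. If
$q<1/2$ at one time, then $\Lambda>0$, and (\ref{mono}) shows that
$H^2\to\Lambda/3$. A flat Universe of admissible fluids that accelerates once
thus ends in de Sitter expansion, contrary to the transient behavior inferred
from (\ref{old}).

The test can be made without differentiating data. Let $u=(1+z)^3$ and
$F=H^2-\Lambda/3$. For $k=1,2$, pass a curve $H^2=A_k+B_ku^k$ through two
points of the history with $u_1<u_2$. Its constant term satisfies
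\begin{equation}
\label{Ak}
A_k-\frac\Lambda3=\frac{u_2^kF(u_1)-u_1^kF(u_2)}{u_2^k-u_1^k}.
\end{equation}
By (\ref{mono}), $F/u$ is nondecreasing in $u$ and $F/u^2$ is nonincreasing.
Hence $A_1\le\Lambda/3\le A_2$, and
\begin{equation}
\label{pairs}
A_1(\text{any pair})\le A_2(\text{any pair}).
\end{equation}

For a finite set of values of $H$, this test is complete. Indeed, suppose that
it holds strictly for consecutive pairs, and choose $\Lambda/3$ strictly
between $\max A_1$ and $\min A_2$. Then (\ref{Ak}) forces $F>0$ at the data
points, and the slopes of $\ln F$ against $\ln u$ between them lie in $(1,2)$.
A smooth interpolation can keep the slope in that interval. Since the slope
equals $1+\bar p/\bar\rho$, the theorem realizes the interpolated history.

The inequality (\ref{pairs}) also applies to distances. If a positive curve
$A_k+B_ku^k$ reproduces the comoving lengths $\int dz/H$ of two nonoverlapping
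redshift intervals, it must meet the true $H^2$ inside each of them. It is then
the curve through a pair of points of the history. A common calibration factor
cancels in (\ref{pairs}), so neither the sound horizon nor the absolute
supernova magnitude is needed.

\subsection{Comparison with recent fits}

Current results are usually quoted for a flat model with conserved matter and
$w=w_0+w_a(1-a)$ \cite{cpl}. We regard such a fit only as a description of
$H(z)$, and neglect radiation. The total pressure is $p=w\rho_{\rm DE}$, and
\begin{equation}
\frac{dp}{d\ln a}=-\rho_{\rm DE}\,(3w^2+2w+w_0+w_a).
\end{equation}
For $w_0>-1$ and $w_0+w_a<-1$, it has a minimum in the past, at
\begin{equation}
w_*=-\frac{1+\sqrt{1-3(w_0+w_a)}}{3},\quad a_*=1+\frac{w_0-w_*}{w_a}.
\end{equation}
There $p=-P_*\,\rho_{{\rm DE},0}$, with
\begin{equation}
\label{Pstar}
P_*=-w_*\,a_*^{-3(1+w_0+w_a)}\,{\rm e}^{3(w_0-w_*)}.
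\end{equation}
In units of the present critical density, the pressure has since risen by
$\Delta p=(1-\Omega_m)(w_0+P_*)$, and the present enthalpy density is
$h_0=1+(1-\Omega_m)w_0$. The bound requires $\Delta p/h_0\le1/2$.

More can be said if there is a pressureless component, with present density
parameter $\Omega_{\rm cold}$, besides admissible fluids. Equation (\ref{band})
concerns states and not their evolution, so it holds for those fluids even if
they exchange energy with the pressureless one. They carry all the pressure and
an enthalpy $h_0-\Omega_{\rm cold}$. Therefore
$2\Delta p\le h_0-\Omega_{\rm cold}$, or
\begin{equation}
\label{cold}
\Omega_{\rm cold}\le\Omega_{\max}\equiv1-(1-\Omega_m)(w_0+2P_*).
\end{equation}
For $\Lambda$CDM, $w_0=-1$ and $P_*=1$, so that $\Omega_{\max}=\Omega_m$.

\begin{table*}[t]
\begin{tabular}{lccccccc}
\hline\hline
Data & $w_0$ & $w_a$ & $\Omega_m$ & $z_*$ & $P_*$ & $\Delta p/h_0$ &
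$\Omega_{\max}$\\
\hline
DESI+CMB+Pantheon+ \cite{desi} & $-0.838\pm0.055$ & $-0.62$ & $0.3114$ &
$0.76$ & $1.135$ & $0.48$ & $\phantom{-}0.01\pm0.11$\\
DESI+CMB+Union3 \cite{desi} & $-0.667\pm0.088$ & $-1.09$ & $0.3275$ &
$0.85$ & $1.298$ & $0.77$ & $-0.30\pm0.21$\\
DESI+CMB+all DES probes \cite{des} & $-0.82\pm0.05$ & $-0.63$ & $0.311$ &
$0.82$ & $1.152$ & $0.53$ & $-0.02\pm0.11$\\
\hline\hline
\end{tabular}
\caption{Equations (\ref{Pstar}) and (\ref{cold}) evaluated at published
central values. The error on $\Omega_{\max}$ is that of $w_0$, propagated
linearly with $\partial P_*/\partial w_0=P_*(1/w_*-3\ln a_*)$. The errors on
$w_a$ and $\Omega_m$ would each contribute about a fifth as much, or
less.\label{tab:data}}
\end{table*}

Table~\ref{tab:data} evaluates these formulas for three published fits. In each
case $\Omega_{\max}$ is below the baryon density $\Omega_b\simeq0.05$. Hence no
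admissible dark sector reproduces these central histories, even if all the dark
matter takes part in the interaction. With the baryons removed, the ratios
$\Delta p/(h_0-\Omega_b)$ are $0.55$, $0.85$ and $0.59$, which would require
$v^2$ of at least about $1.2$, $5.5$ and $1.5$. They also exceed $17/32$, so
the conclusion survives under the hypotheses of (\ref{finite}) with $R=4$.

This is a statement about the central curves, and it is not a statistical
exclusion. The gap between $\Omega_{\max}$ and $\Omega_b$ is less than twice
the quoted error in every row. It grows to about three times the error if
$\Omega_{\rm cold}\simeq0.3$, that is, if the dark matter is still cold today.
The values also depend on the parametrization at low redshift. A proper
significance would require a likelihood analysis based on (\ref{pairs}), which
we have not carried out.

\section{Final Remarks}

How much of the expansion history can be attributed to fluids? For fluids that
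are stable, causal and can be diluted, the answer is the inequality
(\ref{bound}). It holds for any number of components and any exchange of heat
and particles among them, and the chain of ideal gases shows that the second
law adds nothing to it. That chain is an existence proof for the background. We
do not propose it as a realistic model, and the growth of structure can
restrict particular mixtures further.

The inequality (\ref{old}) has to be given up, but the distrust of DE fluids
expressed in Ref.~\cite{bnaa} is justified in a precise sense. All the negative
pressure of an admissible sector comes from one constant, and the rest has
nonnegative pressure. Scalar fields with a potential lie outside our
hypotheses, because the field value is not a density that the expansion
dilutes. So do metastable vacua and other media with a nonconvex energy,
elastic solids, and modified gravity. If a violation of (\ref{kin}) is
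established, the explanation will have to be sought in such directions, or in a
viscous pressure at least as large as (\ref{visc}).

\end{document}
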